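# An exact criterion for the absence of sulfur polymerization in tight-binding liquid Fe–S

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of liquid Fe–S at core conditions show that sulfur atoms avoid one another, and this has been attributed to the strength of the Fe–S bond. We turn this explanation into theorems for a tight-binding alloy. They hold to all orders in the hopping, for arbitrary atomic positions and any number of sulfur atoms. For equivalent sites in a host with no coherent Fe–Fe hopping, we find the exact ratio of S–S to Fe–S hopping up to which the band energy binds no sulfur aggregate. For bonds that transfer no charge from iron, it lies between $\sqrt2$ and 2 at every temperature, and both limits are optimal. For an arbitrary host and composition, we bound the probability of each sulfur cluster by a product of one-atom and two-atom factors. This gives a sufficient condition for exponentially rare chains and, in the free-draining model, a bound on their contribution to the viscosity. No new simulations are reported.

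## I. Introduction

Sulfur is a leading candidate for a light element in the Earth's outer core. The pure element forms chains, and it was suggested that similar aggregates could make iron–sulfur melts very viscous [1]. Alfè and Gillan [2] tested this with first-principles molecular dynamics on 64 atoms at 6000 K and 12 wt% sulfur. They found a net S–S repulsion and diffusion coefficients close to that of pure iron. Their explanation was that two sulfur atoms in contact lose strong Fe–S bonds and gain little from each other.

Later work supports a low viscosity, both by Green–Kubo calculation [3] and by experiment [4]. The chemical potential of sulfur has been calculated, with a nearest-neighbor S–S interaction in the solid [5], and other compositions and solutes have been simulated [6,7]. These results are numerical and refer to particular state points. They leave open a question that small cells and pair energies cannot settle. Band energy is not pair-additive, so could a large aggregate be bound even though pairs repel? If not, how strong must the Fe–S bond be?

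The role of $p$–$d$ hybridization in such alloys is well known [8]. Ordering is usually analyzed by moment theorems [9] or by expansion about a disordered medium [10]. Rigorous results exist for the Falicov–Kimball model [11,12], which has a fixed lattice and species-independent hopping. We know of no all-orders criterion for liquid geometries that includes the solute–solute bond itself.

We give such a criterion here. It goes beyond Ref. [2] by treating all aggregate sizes, temperatures and compositions, and by locating the threshold exactly. The price is that it concerns a tight-binding model. We do not improve the first-principles value of the viscosity.

Section II defines the model and treats one sulfur orbital. Section III derives the threshold. Section IV deals with the structure (A), electronic structure (B) and dynamics (C) of the liquid, and Sec. V gives our conclusions.

## II. Method

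We place $N$ atoms at arbitrary positions. A subset $A$ is sulfur and the rest are iron. Each S atom has three $p$ orbitals of energy $\varepsilon$, and each Fe atom has $m\ge3$ orbitals of energy $\delta$. Energies are measured from a fixed Fermi level.

The hopping matrix between atoms $i\ne j$ is $t_{ij}$ if both are S, $v_{ij}$ if $i$ is S and $j$ is Fe, and $h_{ij}$ if both are Fe. These matrices depend on the positions but not on the species of other atoms. We write $\|\cdot\|$ for the Frobenius norm and assume $\|v_{ij}\|=\|v_{ji}\|$. With $H_A$ the resulting Hamiltonian, the energy is

$$U(A)=-2\,\mathrm{Tr}\,F(H_A)+\sum_{i<j}\phi_{\sigma_i\sigma_j}(r_{ij}),\tag{1}$$

where $\sigma_i$ is the species of atom $i$ and the $\phi$ are pair potentials.

The function $F$ satisfies $F'=\frac12-f$, where $f$ is the occupation of a level. For Fermi statistics, $F=k_BT\ln[2\cosh(\beta E/2)]$ with $\beta=1/k_BT$. The first term of (1) is then the electronic grand potential, up to a constant per atom of each species. Coupling of all orbitals to a metallic continuum can be included by convolving $f$ with a Lorentzian of any width.

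We need only that $w=F''$ is continuous, positive and integrable, rising strictly to one maximum and then falling strictly. We also allow the *sharp edge* $F=|E|/2$, for which we always take $\delta=0$. We call the host *local* when $h=0$. Fe–Fe bonding then enters only through the broadening and through $\phi_{\rm FeFe}$.

Define

$$u_i=U(\{i\})-U(\emptyset),\qquad k_{ij}=(\phi_{\rm SS}+\phi_{\rm FeFe}-2\phi_{\rm FeS})(r_{ij}),\qquad X_i=\sum_{j\ne i}v_{ij}v_{ij}^\dagger .$$

Thus $u_i$ is the energy of a single substitution, and the $3\times3$ matrix $X_i$ describes the iron cage of that atom. We assume that its eigenvalues $x_{ia}$ are positive. Converting a set $A$ to sulfur changes the pair energy by $\sum_{i\in A}e_i+\sum_{i<j\in A}k_{ij}$, where $e_i=\sum_{j\neq i}(\phi_{\rm FeS}-\phi_{\rm FeFe})(r_{ij})$. We put $u_i^0=e_i+2mF(\delta)$.

Our reference is the two-level bond, in which a level $d$ is coupled with strength $\sqrt x$ to a level $\delta$:

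$$\lambda_\pm=\tfrac12(d+\delta)\pm\sqrt{\tfrac14(d-\delta)^2+x},\qquad B(d,x;\delta)=F(\lambda_+)+F(\lambda_-)-F(\delta).\tag{2}$$

In a local host, diagonalizing $X_i$ gives $u_i=u_i^0-2\sum_aB(\varepsilon,x_{ia};\delta)$.

We call a bond *neutral* if the coupling leaves the occupation of the iron orbital unchanged. That orbital has weights on $\lambda_\pm$ whose mean energy is $\delta$. Neutrality therefore means that the graph of $F'$ meets one straight line $\ell$ at $\lambda_-$, $\delta$ and $\lambda_+$. For the sharp edge the bond counts as neutral, and $\ell$ is the line through $(\lambda_\pm,\pm\frac12)$.

The first lemma says that no environment binds an orbital better than a neutral bond does.

**Lemma 1.** *For each $x>0$ there is an iron level $\delta^*$ for which the bond with $d=\varepsilon$ is neutral. For any such level, let $b(x)=B(\varepsilon,x;\delta^*)$ and let $\nu=\nu(x)>0$ be the slope of $\ell$. Then, for every Hermitian matrix $M$, vector $c$ and real $d$,*

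$$\mathrm{Tr}\,F\begin{pmatrix}d&c^\dagger\\c&M\end{pmatrix}-\mathrm{Tr}\,F(M)\le b(x)+\ell(\varepsilon)(d-\varepsilon)+\nu(|c|^2-x)+\tfrac12\nu(d-\varepsilon)^2 .\tag{3}$$

*Proof.* Neutrality means that $w$ has the same mean on $(\lambda_-,\delta)$ as on $(\delta,\lambda_+)$. As $\delta\to-\infty$, we have $\lambda_+\to\varepsilon$ and $w(\delta)\to0$. Then $w<w(\delta)$ on the first interval and $w>w(\delta)$ on the second. The order is reversed as $\delta\to+\infty$, so $\delta^*$ exists by continuity.

Let $\Phi(E)=F(E)-\int_0^E\ell$. Its derivative vanishes at $\lambda_-<\delta^*<\lambda_+$. By Rolle's theorem $\Phi''=w-\nu$ has a zero in each of the two gaps, and by unimodality it is positive between these zeros and negative outside. Hence $\Phi'$ has signs $+,-,+,-$ on the four intervals defined by $\lambda_-,\delta^*,\lambda_+$. For the sharp edge these signs hold by inspection.

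Let $\xi(E)$ be the number of eigenvalues of the bordered matrix below $E$, minus the corresponding number for $M$. Cauchy interlacing gives $0\le\xi\le1$. For the neutral bond, the same function $\xi_0$ equals $0,1,0,1$ on the four intervals. Therefore $\Phi'(\xi-\xi_0)\ge0$ everywhere. Integration by parts gives

$$\mathrm{Tr}\,\Phi\begin{pmatrix}d&c^\dagger\\c&M\end{pmatrix}-\mathrm{Tr}\,\Phi(M)-[\Phi(\lambda_+)+\Phi(\lambda_-)-\Phi(\delta^*)]=-\int\Phi'(\xi-\xi_0)\,dE\le0 .$$

Bordering adds $d$ to the trace and $d^2+2|c|^2$ to the trace of the square. Restoring the quadratic part of $\Phi$ yields (3). ∎

This way of counting signs comes from the classical theory of moments [13]. The sharp-edge case with $d=\varepsilon=0$ contains Espinal and Rada's bound on the change of graph energy when a vertex is deleted [14]; see also Ref. [15].

## III. Sulfur aggregates

In this section the host is local, and we omit the argument $\delta$ of $B$. Fix a cage strength $x_0>0$. Let $B_0$, $\alpha$ and $\nu_0$ be the values of $B$, $\partial_dB$ and $\partial_xB$ at $(\varepsilon,x_0)$. Here $\nu_0=[F'(\lambda_+)-F'(\lambda_-)]/(\lambda_+-\lambda_-)>0$.

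Define $\theta^*$ as the least $\theta\geq0$ for which

$$B(d,x)\le B_0+\alpha(d-\varepsilon)+\nu_0(x-x_0)+\theta\nu_0(d-\varepsilon)^2\quad\text{for all }d\text{ and all }x\ge0,\tag{4}$$

with $\theta^*=\infty$ if there is none. Put $\kappa^*=1/\sqrt{\theta^*}$. This number depends only on the explicit function (2). We call a set $A$ *bound* if $U(A)-U(\emptyset)<\sum_{i\in A}u_i$.

**Theorem 1.**

*(a) If $\theta^*<\infty$, then for all positions and every set $A$,*

$$U(A)-U(\emptyset)\ge\sum_{i\in A}(u_i-s_i)+\sum_{i<j\in A}\Big[k_{ij}+4\nu_0\big(\|v_{ij}\|^2-\theta^*\|t_{ij}\|^2\big)\Big].\tag{5}$$

*Here $s_i=2\sum_a[B_0+\nu_0(x_{ia}-x_0)-B(\varepsilon,x_{ia})]$ is of second order in the distortion $X_i-x_0\mathbb 1$ of the cage.*

*(b) Suppose $k_{ij}=0$ and $X_i=x_0\mathbb 1$ on $A$. If $\theta^*<\infty$ and $\|t_{ij}\|\le\kappa^*\|v_{ij}\|$ for all pairs, then $A$ is not bound. For every $\kappa>\kappa^*$ there are hopping matrices with $\|t_{ij}\|=\kappa\|v_{ij}\|$ on $A$ for which $A$ is bound.*

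*(c) Always $\kappa^*\le2$, and $\kappa^*\ge\sqrt2$ if the bond $(\varepsilon,x_0;\delta)$ is neutral. For the sharp edge, $\kappa^*=2$. For even $w$ and $\varepsilon=\delta=0$, $\kappa^*\to\sqrt2$ as $x_0\to0$.*

The difficulty is that the S–S hopping need not commute with the coupling to iron. The next lemma shows that the aggregate nevertheless behaves exactly like a mixture of independent two-level bonds.

**Lemma 2.** *Let $D$ be a Hermitian $n\times n$ matrix and $V$ an $n\times n'$ matrix. There are finitely many pairs $(d_r,x_r)$ with $x_r\ge0$, and weights $\pi_r\ge0$ with $\sum\pi_r=n$, such that*

$$\sum\pi_rd_r=\mathrm{Tr}\,D,\qquad\sum\pi_rd_r^2=\mathrm{Tr}\,D^2,\qquad\sum\pi_rx_r=\|V\|^2,$$

$$\mathrm{Tr}\,F\begin{pmatrix}D&V\\V^\dagger&\delta\end{pmatrix}-n'F(\delta)=\sum\pi_rB(d_r,x_r).\tag{6}$$

*Proof.* Shift energies so that $\delta=0$. By rotating the iron orbitals, and adding or removing uncoupled ones, we can make $V$ square. Suppose first that it is invertible.

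The block matrix $H$ is then invertible, and its quadratic form vanishes on an $n$-dimensional subspace. It therefore has $n$ positive eigenvalues $P_k$ and $n$ negative eigenvalues $-Q_l$. Let $P$ and $Q$ be the corresponding positive diagonal matrices. Let the columns of $Y_\pm$ be the iron components of the orthonormal positive and negative eigenvectors.

Both $Y_\pm$ are invertible. Otherwise a nonzero vector in the positive or negative spectral subspace would have no iron component. The expectation of $H^{-1}$ in it would vanish, because the sulfur block of $H^{-1}$ is zero, and this is impossible.

The iron blocks of $\mathbb 1$, $H$ and $H^2$ give

$$Y_+Y_+^\dagger+Y_-Y_-^\dagger=\mathbb 1,\qquad Y_+PY_+^\dagger=Y_-QY_-^\dagger,\qquad Y_+P^2Y_+^\dagger+Y_-Q^2Y_-^\dagger=V^\dagger V .$$

With $Z=Y_+^{-1}Y_-$, it follows that

$$P=ZQZ^\dagger,\qquad\|V\|^2=\mathrm{Tr}\big[(P^2+ZQ^2Z^\dagger)(\mathbb 1+ZZ^\dagger)^{-1}\big].\tag{7}$$

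For a lower bound, take the singular value decomposition $Z=W_1\tau W_2^\dagger$. Put $P'=W_1^\dagger PW_1$ and $Q'=W_2^\dagger QW_2$, so that $P'=\tau Q'\tau$. Then

$$\|V\|^2=\sum_{ab}|Q'_{ab}|^2\,\frac{\tau_a^2(1+\tau_b^2)}{1+\tau_a^2}\ge\sum_{ab}|Q'_{ab}|^2\tau_a\tau_b=\mathrm{Tr}\,P'Q' .$$

We have applied the arithmetic–geometric mean inequality to the terms $ab$ and $ba$.

For an upper bound, note that $W=P^{-1/2}ZQ^{1/2}$ is unitary. Put $Q''=WQW^\dagger$ and $L=P+Q''$. Equation (7) becomes

$$\|V\|^2=\mathrm{Tr}\big[L(P^{-1}+Q''^{-1})^{-1}\big]=\mathrm{Tr}\,LP-\mathrm{Tr}\,LPL^{-1}P\le\mathrm{Tr}\,PQ'' .$$

The last step uses $\mathrm{Tr}\,LPL^{-1}P=\sum|P_{ab}|^2L_a/L_b\ge\mathrm{Tr}\,P^2$, evaluated in an eigenbasis of $L$.

Each bound has the form $\sum_{kl}\pi_{kl}P_kQ_l$, where the $\pi_{kl}$ are the squared moduli of the entries of a unitary matrix. A convex combination of the two gives a doubly stochastic $\pi$ with $\sum\pi_{kl}P_kQ_l=\|V\|^2$. By compactness and continuity, such a $\pi$ also exists for singular $V$, with $P_k,Q_l\geq0$.

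Now set $d_{kl}=P_k-Q_l$ and $x_{kl}=P_kQ_l$. This bond has eigenvalues $P_k$ and $-Q_l$, which proves (6). We also have $\sum\pi d=\mathrm{Tr}\,H=\mathrm{Tr}\,D$ and $\sum\pi(d^2+2x)=\mathrm{Tr}\,H^2=\mathrm{Tr}\,D^2+2\|V\|^2$. ∎

*Proof of Theorem 1.* (a) Apply Lemma 2 to $H_A$, for which $n=3|A|$ and

$$\mathrm{Tr}(D-\varepsilon)=0,\qquad\mathrm{Tr}(D-\varepsilon)^2=2\sum_{i<j\in A}\|t_{ij}\|^2,\qquad\|V\|^2=\sum_{i\in A}\mathrm{Tr}X_i-2\sum_{i<j\in A}\|v_{ij}\|^2 .$$

Summing (4) with the weights $\pi_r$ and substituting in (1) gives (5).

(b) The first assertion follows from (a). For the second, choose $(d,x)$ violating (4) at $\theta=\kappa^{-2}$. Take $n$ sulfur atoms with $t_{ij}=(d-\varepsilon)\mathbb 1/(n-1)$ and $v_{ij}v_{ij}^\dagger=t_{ij}^2/\kappa^2$ for all pairs. Let $\Pi$ project onto the vectors that are uniform over these atoms. Supply enough iron orbitals to make $VV^\dagger=x\Pi+x'(\mathbb 1-\Pi)$, where

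$$x'=x_0+\frac{x_0-x}{n-1}-\frac{n(d-\varepsilon)^2}{\kappa^2(n-1)^2}.$$

This is positive for large $n$, and it makes $X_i=x_0\mathbb 1$. Since $D$ and $VV^\dagger$ commute,

$$U(A)-U(\emptyset)-\sum u_i=-6\Big[B(d,x)+(n-1)B\Big(\varepsilon-\frac{d-\varepsilon}{n-1},x'\Big)-nB_0\Big].$$

As $n\to\infty$, the bracket tends to the left side of (4) minus the right side, which is positive.

(c) Shift both $\lambda_\pm$ by $y$, so that $d=\varepsilon+2y$ and $x=x_0+(\delta-\varepsilon)y-y^2$. The terms of order $y^2$ in (4) require

$$\theta^*\ge\frac14+\frac{w(\lambda_+)+w(\lambda_-)}{8\nu_0}.\tag{8}$$

Hence $\kappa^*\le2$. For a neutral bond, Lemma 1 with $M=\delta$ gives a majorant of $B$ that touches it at $(\varepsilon,x_0)$. This is (4) with $\theta=\frac12$. For the sharp edge, $B=\frac12\sqrt{d^2+4x}$, and concavity of the square root gives (4) with $\theta=\frac14$. Finally, for even $w$ and $\varepsilon=\delta=0$ the bond is neutral, and the right side of (8) tends to $\frac12$ as $x_0\to0$. ∎

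The converse in (b) ranges over all hopping matrices, so a particular three-dimensional geometry may have a higher threshold. For the sharp edge with $\varepsilon=0$, the construction with $n=2$ and $x=x'$ shows that a dimer already binds for $\kappa>2$.

## IV. The liquid

In the liquid, the cages differ from atom to atom and each aggregate is surrounded by other sulfur. We therefore need a bound that holds in any environment. We now allow arbitrary Fe–Fe hopping $h$.

Let $\nu_i=\nu(X_i)$ be the positive matrix obtained by applying the function $\nu$ of Lemma 1 to the eigenvalues of $X_i$. Define the one-solute quantity

$$p_i=u_i-u_i^0+2\sum_ab(x_{ia}).\tag{9}$$

**Theorem 2.** *For all positions and all disjoint sets $A$ and $C$,*

$$U(A\cup C)-U(C)\ge\sum_{i\in A}(u_i-p_i)+\sum_{i<j\in A}J_{ij}+\sum_{i\in A,\,j\in C}J'_{ij},\tag{10}$$

*where*

$$J_{ij}=k_{ij}+\mathrm{Tr}\,\nu_i(2v_{ij}v_{ij}^\dagger-t_{ij}t_{ij}^\dagger)+\mathrm{Tr}\,\nu_j(2v_{ji}v_{ji}^\dagger-t_{ji}t_{ji}^\dagger),$$

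$$J'_{ij}=k_{ij}+2\,\mathrm{Tr}\,\nu_i(v_{ij}v_{ij}^\dagger-t_{ij}t_{ij}^\dagger).$$

*For the sharp edge, the terms in $tt^\dagger$ in $J_{ij}$ may be halved.*

The proof is in Sec. IV B. Taking $A=\{i\}$ and $C=\emptyset$ shows that $p_i\ge0$. Beyond the explicit pair terms, all the attraction that the electrons can mediate is thus at most $p_i$ per atom, however large the aggregate.

In a local host,

$$p_i=2\sum_a[b(x_{ia})-B(\varepsilon,x_{ia};\delta)],$$

which vanishes for neutral bonds. It vanishes in *every* configuration of the liquid in two cases. One is the sharp edge, for any $\varepsilon$. The other is $\varepsilon=\delta=0$ with even $w$, at any temperature and broadening.

### A. Structure

We give the positions and species the weight $\exp[-\beta(U(A)-\Delta\mu|A|)]$, where $\Delta\mu$ sets the composition. Suppose that $t_{ij}$ and $k_{ij}$ vanish for $r_{ij}\ge r_c$. A *cluster* is a maximal set of sulfur atoms connected by distances less than $r_c$. Put $z_i=\exp[\beta(\Delta\mu-u_i+p_i)]$.

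**Corollary.** *At any composition, and conditionally on any positions,*

$$\mathrm{Prob}(A\text{ is a cluster})\le\prod_{i\in A}z_i\prod_{i<j\in A}e^{-\beta J_{ij}}.\tag{11}$$

*Suppose that in all allowed configurations $J_{ij}\ge0$, $z_i\le z$ and $\sum_{j:\,r_{ij}<r_c}e^{-\beta J_{ij}}\le K$. Then, for every $N$, the mean number $c_n$ of $n$-atom clusters per atom obeys*

$$c_n\le z\,\frac{n^{n-2}}{n!}(zK)^{n-1}\le\frac{(ezK)^n}{Kn^2}.\tag{12}$$

*Proof.* If $A$ is a cluster, the set $C$ of other sulfur atoms has no member within $r_c$ of $A$. All the $J'_{ij}$ in (10) are then nonnegative. The weight of $A\cup C$ is thus at most the weight of $C$ times the right side of (11). Summing over $C$ and dividing by the partition function proves (11).

Every cluster contains a spanning tree, and dropping the other pair factors can only increase the bound. There are $n^{n-2}$ labelled trees on $n$ vertices. Summing over the placements of one tree, leaf by leaf, gives at most $Nz^nK^{n-1}$. Dividing by the $n!$ labellings, and averaging over positions, proves (12). ∎

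When $ezK<1$, long chains, rings and branched networks are therefore exponentially rare, uniformly in the system size. A hard core and finite-range interactions ensure that finite $z$ and $K$ exist.

The net repulsion follows in the same way. To leading order in the sulfur activity, the S–S radial distribution function is a pure-iron average of $\exp\{-\beta[U(\{i,j\})-U(\emptyset)]\}$. Let $g^0_{\rm SS}$ be the function obtained by replacing this energy difference with $u_i+u_j$, so that the solutes interact only through the positions of their cages. Equation (10) gives

$$g_{\rm SS}(r)\le g^0_{\rm SS}(r)\,\exp\Big[-\beta\inf_{r_{ij}=r}(J_{ij}-p_i-p_j)\Big].\tag{13}$$

### B. Electronic structure

*Proof of Theorem 2.* Let $H^\circ$ be $H_C$ with the atoms of $A$ deleted. Since $F$ is convex, $\mathrm{Tr}\,F(H_C)$ is at least the sum of $F$ over the diagonal entries in any orthonormal basis. Choosing the eigenvectors of $H^\circ$ together with the deleted iron orbitals gives

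$$\mathrm{Tr}\,F(H_C)\ge\mathrm{Tr}\,F(H^\circ)+m|A|F(\delta).$$

Writing $G=\mathrm{Tr}\,F(H_{A\cup C})-\mathrm{Tr}\,F(H^\circ)$, we obtain

$$U(A\cup C)-U(C)\ge\sum_{i\in A}u_i^0+\sum_{i<j\in A}k_{ij}+\sum_{i\in A,\,j\in C}k_{ij}-2G.\tag{14}$$

On each atom of $A$, use the eigenvectors of $X_i$ as orbitals. Order the atoms and add their orbitals to $H^\circ$ one at a time. Each orbital has energy $\varepsilon$. The squared norm of its coupling to the orbitals already present is the corresponding diagonal element of

$$X_i-\sum_{j\in A\cup C,\ j\neq i}v_{ij}v_{ij}^\dagger+\sum_{j\in C}t_{ij}t_{ij}^\dagger+\sum_{j\in A,\ j\text{ before }i}t_{ij}t_{ij}^\dagger .$$

Apply Lemma 1 at each step, with $d=\varepsilon$ and $x=x_{ia}$. Averaging the resulting bound with the one for the reverse order gives

$$G\le\sum_{i\in A}\Big[\sum_ab(x_{ia})-\sum_{j\in A\setminus i}\mathrm{Tr}\,\nu_i\big(v_{ij}v_{ij}^\dagger-\tfrac12t_{ij}t_{ij}^\dagger\big)-\sum_{j\in C}\mathrm{Tr}\,\nu_i\big(v_{ij}v_{ij}^\dagger-t_{ij}t_{ij}^\dagger\big)\Big].\tag{15}$$

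Equations (9), (14) and (15) give (10).

For the sharp edge, $\nu_i=(\varepsilon^2+4X_i)^{-1/2}$ and $b=1/(2\nu)$. Let $D$ be the block of $H_{A\cup C}$ on $A$, let $V$ be its coupling to everything else, and let $O=\mathrm{sgn}\,H_{A\cup C}$. Then

$$\mathrm{Tr}|H_{A\cup C}|=\mathrm{Re}\,\mathrm{Tr}\big[(O_{11},O_{12})(D,2V)^\dagger\big]+\mathrm{Tr}\,O_{22}H^\circ .$$

Both $(O_{11},O_{12})$ and $O_{22}$ are contractions. With $\Xi=D^2+4VV^\dagger$ and $\hat\nu=\bigoplus_i\nu_i$, this gives

$$2G\le\mathrm{Tr}\,\Xi^{1/2}\le\tfrac12\mathrm{Tr}(\hat\nu^{-1}+\hat\nu\,\Xi).$$

The second inequality is $\|\hat\nu^{-1/2}-\hat\nu^{1/2}\Xi^{1/2}\|^2\ge0$. The diagonal blocks of $\Xi$ are

$$\Xi_{ii}=\nu_i^{-2}+\sum_{j\in A\setminus i}(t_{ij}t_{ij}^\dagger-4v_{ij}v_{ij}^\dagger)+4\sum_{j\in C}(t_{ij}t_{ij}^\dagger-v_{ij}v_{ij}^\dagger).$$

Substitution gives (15) with $\frac12$ replaced by $\frac14$. ∎

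The terms in $vv^\dagger$ are the lost Fe–S bonds proposed in Ref. [2]. The terms in $tt^\dagger$ bound everything that S–S bonding can recover, including rings and longer paths.

The correction $p_i$ cannot be dropped. Consider a chain S–Fe–Fe–S with one orbital per atom, the sharp edge, $\varepsilon=0$, $k=0$ and all three hoppings equal to $v$. Let the end sites be uncoupled when they hold iron. With zero, one and two sulfur atoms, $\mathrm{Tr}|H|$ is $2v$, $2\sqrt2\,v$ and $2\sqrt5\,v$. The two solutes attract by $(2\sqrt5+2-4\sqrt2)v\approx0.8v$, although $J=0$.

The data of Ref. [2] indicate the energy scales. The bonding and antibonding S($3p$) peaks lie near $-10$ and $+3$ eV. Reading these as $\lambda_\pm$ in a local host with $\delta=0$ gives $\varepsilon\approx-7$ eV and $x\approx30$ eV$^2$. With 10.8 iron neighbors, $\|v\|^2\approx3x/10.8\approx8.3$ eV$^2$. For the sharp edge, in electronvolts,

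$$J\approx k+\frac{33-\|t\|^2}{13},\qquad p=0 .$$

The lost Fe–S bonds thus cost about 2.6 eV per contact, and S–S hopping cannot recover this unless $\|t\|$ exceeds about 5.8 eV. For Fermi statistics at 6000 K, Eq. (2) gives $\delta^*\approx0.7$ eV, $p\approx0.5$ eV and $J\approx k+0.15\,(16.7-\|t\|^2)$. These figures are only a rough fit, and $k$ includes the energy gained from the new Fe–Fe bond.

### C. Dynamics

Equation (12) limits the mechanism of Ref. [1]. Here we need one further model, the free-draining theory of dilute, long-lived clusters [16]. In that theory, clusters of beads with friction coefficient $k_BT/D_S$ add to the viscosity

$$\Delta\eta=\frac{\rho k_BT}{6D_S}\sum_nn\,c_n\langle R_g^2\rangle_n ,$$

where $\rho$ is the atomic number density, $D_S$ the sulfur diffusion coefficient and $R_g$ the radius of gyration.

The ordered distances from a leaf of a spanning tree to the other atoms are at most $r_c,2r_c,\dots,(n-1)r_c$. Removing leaves in turn gives

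$$R_g^2=n^{-2}\sum_{i<j}r_{ij}^2\le\frac{r_c^2(n^2-1)}{12}.$$

For $ezK<1$, let $y<1$ solve $ye^{-y}=zK$. We use the standard series $\sum n^{n-1}(zK)^n/n!=y$ and $\sum n^{n+1}(zK)^n/n!=y/(1-y)^3$. Equation (12) then yields

$$\Delta\eta\le\frac{\rho k_BT\,r_c^2}{72D_S}\;z\,e^y\big[(1-y)^{-3}-1\big].\tag{16}$$

From Ref. [2] we take $\rho=1.43\times10^{29}$ m$^{-3}$, $T=6000$ K and $D_S=0.5\times10^{-4}$ cm$^2$ s$^{-1}$. With $r_c=2.5$ Å the prefactor is 2.1 mPa s. The illustrative values $z=0.1$ and $K=2.5$ give $\Delta\eta\lesssim0.8$ mPa s, compared with the 13 mPa s quoted there for iron. Equation (16) concerns the cluster contribution in this model, not the full Green–Kubo viscosity.

## V. Discussion and conclusions

We have proved a quantitative form of the explanation that Alfè and Gillan proposed for sulfur avoidance. In a local host, any sulfur aggregate has the band energy of a mixture of two-level bonds. For equivalent cages, the many-atom polymerization problem then reduces exactly to the scalar inequality (4).

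For neutral bonds, the Fe–S hopping need not even be the stronger one. The band energy binds no aggregate until the S–S hopping exceeds it by a factor between $\sqrt2$ and 2. In an arbitrary host, the remaining attraction is bounded by the one-solute energy $p_i$. This controls clusters of all sizes at once. Nothing in the proofs is specific to sulfur, so they apply to any solute that bonds through one degenerate shell.

The results stop short of a first-principles proof for the real core. The model has orthogonal orbitals and no charge self-consistency, and the exact threshold assumes a local host. With strong coherent Fe–Fe hopping, Theorem 2 remains true, but $p_i$ may be too large to be useful. The condition $ezK<1$ also limits the concentration at which (12) gives exponential decay, and we have not verified it for the composition of Ref. [2]. Doing so would require $t$, $v$, $k$ and $p$ in representative liquid configurations. Each involves at most two sulfur atoms, so no large aggregate would have to be simulated.

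## References

1. G. E. LeBlanc and R. A. Secco, Geophys. Res. Lett. **23**, 213 (1996).
2. D. Alfè and M. J. Gillan, Phys. Rev. B **58**, 8248 (1998); arXiv:cond-mat/9804035.
3. D. Alfè and M. J. Gillan, Phys. Rev. Lett. **81**, 5161 (1998).
4. D. P. Dobson *et al.*, Am. Mineral. **85**, 1838 (2000).
5. D. Alfè, M. J. Gillan and G. D. Price, J. Chem. Phys. **116**, 7127 (2002); arXiv:cond-mat/0111431.
6. E. S. Posner and G. Steinle-Neumann, Geochem. Geophys. Geosyst. **20**, 3556 (2019).
7. S. Ohmura, T. Tsuchiya and F. Shimojo, Phys. Status Solidi B **257**, 2000098 (2020).
8. C. D. Gelatt, A. R. Williams and V. L. Moruzzi, Phys. Rev. B **27**, 2005 (1983).
9. F. Ducastelle and F. Cyrot-Lackmann, J. Phys. Chem. Solids **32**, 285 (1971).
10. F. Ducastelle and F. Gautier, J. Phys. F **6**, 2039 (1976).
11. T. Kennedy and E. H. Lieb, Physica A **138**, 320 (1986).
12. J. K. Freericks, E. H. Lieb and D. Ueltschi, Commun. Math. Phys. **227**, 243 (2002).
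13. M. G. Krein and A. A. Nudelman, *The Markov Moment Problem and Extremal Problems* (American Mathematical Society, Providence, 1977).
14. C. Espinal and J. Rada, MATCH Commun. Math. Comput. Chem. **92**, 89 (2024).
15. R. Kumar and P. Sharma, arXiv:2610.24517 (2026).
16. H. A. Kramers, J. Chem. Phys. **14**, 415 (1946); R. B. Bird, C. F. Curtiss, R. C. Armstrong and O. Hassager, *Dynamics of Polymeric Liquids*, Vol. 2, 2nd ed. (Wiley, New York, 1987).
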